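\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ho}{\hat{1}}
\newcommand{\cv}{\vec{c}}
\newcommand{\dv}{\vec{d}}
\newcommand{\SSSS}{{\mathfrak S}}
\newcommand{\HH}{\widetilde{H}}
\newcommand{\Pc}{\Pi^{\bullet}_{\cv}}
\newcommand{\Pl}{\Pi^{\bullet}_{\{\lambda,\underline{m}\}}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Restricted partition posets and the permutahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrenborg and Jung proved that the poset of pointed set partitions
$\Pc$, without its maximal element, has the homotopy type of a wedge of
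spheres, counted by the permutations with descent composition $\cv$,
and that its top homology is a border strip Specht module.
We give a short proof, over the integers. The poset is homotopy
equivalent to a union of facets of the permutahedron. This union omits
no face of small dimension, and the boundaries of the smallest omitted
faces are the polytabloids. A product of two permutahedra gives the
companion theorem for knapsack partitions.
\end{abstract}

\section{Introduction}

Descents of permutations entered the theory of partition posets when
Sylvester~\cite{Sylvester} and Stanley~\cite{Stanley_exp} computed the
M\"obius functions of the even and the $d$-divisible partition lattices.
Calderbank, Hanlon and Robinson~\cite{CHR} lifted this computation to a
border strip representation on the top homology.
Wachs~\cite{Wachs} found the homotopy type by an $EL$-labeling and
matched explicit cycles with polytabloids.

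Ehrenborg and Jung~\cite{EJ} extended these results to an arbitrary
composition $\cv=(c_{1},\ldots,c_{k})$ of $n$. Their main theorem says
that the order complex $\Delta(\Pc-\{\ho\})$ is homotopy equivalent to
a wedge of $\beta(\cv)$ spheres of dimension $k-2$, where $\beta(\cv)$
counts the permutations with descent composition $\cv$, and that its
top homology is the Specht module $S^{B}$ of the border strip $B$ with
row lengths $\cv$. Their proof passes to a rank-selected Boolean
algebra by Quillen's Fiber Lemma and its equivariant version, invokes
the shellability of rank-selected posets~\cite{Bjorner_shell}, and
compares the Betti number with the known dimension of~$S^{B}$.
Miller~\cite{Miller} carried the theorem to reflection groups, using an
equivariant fiber lemma and the type-selection theorem for
Cohen--Macaulay complexes. Ehrenborg and Hedmark~\cite{EH} extended it
to general filters, taking the original theorem as their starting case.

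In this paper we prove the theorem with no fiber lemma, no shelling or
Cohen--Macaulay theory, and no knowledge of $S^{B}$ beyond its
definition; see Theorems~\ref{theorem_wedge} and~\ref{theorem_Specht}.
There are two steps. First, a single inequality shows that taking the
complement of the pointed block is a homotopy equivalence to the
rank-selected Boolean algebra. Second, we replace this algebra with
the union $Y$ of the corresponding facets of the permutahedron. Every
face missing from $Y$ has dimension at least $k-1$. Since a polytope is
contractible, $Y$ is $(k-3)$-connected and its homology in degree $k-2$
is generated by the boundaries of the missing $(k-1)$-dimensional faces.
These boundaries are the polytabloids. Thus one observation gives both
the spheres and the module.

Several ingredients are due to others. The homology representation of
the rank-selected Boolean algebra goes back to Solomon~\cite{Solomon}
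and Stanley~\cite{Stanley_groups}; we prove it rather than quote it.
The map $\phi$ in Section~\ref{section_support} and the spheres
$\Sigma_{\alpha}$ in Section~\ref{section_group}, with their polytabloid
cycles, come from~\cite{EJ}, where the cycles are modeled
on~\cite{Wachs}. Our second step is close in spirit to Stanley's use of
Alexander duality for complementary rank sets~\cite{Stanley_groups} and
to Munkres' topological treatment of rank selection~\cite{Munkres}.
Replacing the complement of a subcomplex of a sphere with a complex of
dual cells is standard~\cite[Proposition~3.1]{BZ}, and Severs and
White~\cite{SW} do so in the permutahedron to study subspace
arrangements. What we have not found in earlier work is the direct
argument of Lemma~\ref{lemma_support} for these posets, and the use of
the missing faces to show that the polytabloids generate the homology.

Ehrenborg and Jung also treated the filters generated by knapsack
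partitions, whose M\"obius function is due to Ehrenborg and
Readdy~\cite{ER}. In Section~\ref{section_knapsack} we recover these
results too, with a product of two permutahedra in place of their
discrete Morse matching. We close with an example concerning
coefficients and two questions.

\section{Preliminaries}

Our references are~\cite{Stanley_EC} for posets
and~\cite{Bjorner_handbook,Wachs_tools} for their topology.
Homology has integer coefficients unless we say otherwise.

A {\em pointed partition} of $[n]=\{1,\ldots,n\}$ consists of a possibly
empty subset $Z$, the {\em pointed block}, and a partition of $[n]-Z$
into non-empty {\em ordinary blocks}. We write
$C_{1}|\cdots|C_{r}|\underline{Z}$. They form a poset
$\Pi^{\bullet}_{n}$, in which $\pi\leq\pi'$ if each ordinary block of
$\pi'$ is a union of ordinary blocks of $\pi$. The maximal element
$\ho$ has no ordinary blocks. The symmetric group $\SSSS_{n}$ acts by
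relabeling.

A {\em composition} $\cv=(c_{1},\ldots,c_{k})$ of $n$ is a list of
integers with sum $n$, all positive except that $c_{k}$ may be zero.
We put
$$ T=\{c_{1},\,c_{1}+c_{2},\,\ldots,\,c_{1}+\cdots+c_{k-1}\}, $$
and let $\beta(\cv)$ be the number of permutations
$\alpha=\alpha_{1}\cdots\alpha_{n}$ whose descent set
$\{i:\alpha_{i}>\alpha_{i+1}\}$ is $T$.

A {\em flag} of $[n]$ is a possibly empty chain of non-empty proper
subsets of $[n]$. Its {\em type} is the set of cardinalities of its
members. For $\alpha\in\SSSS_{n}$ and $U\subseteq[n-1]$ let
$$ \alpha|_{U}=\{\{\alpha_{1},\ldots,\alpha_{i}\} \: : \: i\in U\}. $$
Each flag of type $U$ equals $\alpha|_{U}$ for exactly one permutation
$\alpha$ whose descent set is contained in $U$.

Suppose that $c_{k}>0$, and let $T^{c}=[n-1]-T$. The {\em border strip}
$B=B(\cv)$ has boxes $1,\ldots,n$, where box $i+1$ is placed above
box~$i$ if $i\in T$ and to its right otherwise. A permutation $\alpha$
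is viewed as the tableau with $\alpha_{i}$ in box $i$. Then the flag
$\alpha|_{T}$ records the set of entries in each row, so it is the
{\em tabloid} of $\alpha$. Likewise $\alpha|_{T^{c}}$ records the set of
entries in each column. Let $M^{B}$ be the free abelian group on the
flags of type $T$, and let $\Gamma$ be the group of permutations of the
boxes that preserve every column. The {\em Specht module} $S^{B}$ is
the subgroup of $M^{B}$ generated by the {\em polytabloids}
$$ e_{\alpha}=\sum_{\gamma\in\Gamma}\sgn(\gamma)\cdot(\alpha\gamma)|_{T},
   \qquad \alpha\in\SSSS_{n}. $$

The {\em order complex} $\Delta(P)$ of a poset $P$ has the chains of $P$
as faces. Topological statements about posets, and about
order-preserving or order-reversing maps, refer to order complexes.
Let $\sd(P)$ be the poset of non-empty chains of $P$ under inclusion,
so that $\Delta(\sd(P))$ is the barycentric subdivision of $\Delta(P)$.
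We use four textbook facts.
\begin{itemize}
\item[(a)]
Two maps of posets $f,g$, both order-preserving or both order-reversing,
are homotopic if $f(x)\leq g(x)$ for all $x$
\cite[Theorem~10.11]{Bjorner_handbook}.
\item[(b)]
The maps $\min,\max:\sd(P)\to P$ are homotopy equivalences. Indeed,
they map each subdivided simplex into itself, so they are homotopic to
the identity along straight lines.
\item[(c)]
A finite $(d-1)$-connected complex of dimension $d\geq0$ is homotopy
equivalent to a wedge of $d$-spheres~\cite[Section~9]{Bjorner_handbook}.
Here $(-1)$-connected means non-empty, and the empty wedge is a point.
\item[(d)]
The permutahedron $Q_{n}$ is a convex polytope whose non-empty faces
$Q(F)$ correspond bijectively to the flags $F$ of $[n]$. We have
$\dim Q(F)=n-1-|F|$, and $Q(G)\subseteq Q(F)$ if and only if
$G\supseteq F$ \cite[Example~0.10]{Ziegler}.
\end{itemize}

\begin{lemma}
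\label{lemma_skeleton}
Let $d\geq1$ and let $Y$ be a subcomplex of a convex polytope $Q$ that
contains all faces of dimension less than $d$. Then $Y$ is
$(d-2)$-connected, and $\HH_{d-1}(Y)$ is generated by the boundaries of
the $d$-dimensional faces not in $Y$.
\end{lemma}
\begin{proof}
Being $(d-2)$-connected depends only on the $(d-1)$-skeleton, which $Y$
shares with the contractible complex $Q$. A reduced cellular
$(d-1)$-cycle of $Y$ bounds in $Q$, so it is an integer combination of
boundaries of $d$-dimensional faces. The faces that lie in $Y$
contribute zero to its homology class.
\end{proof}

\section{The poset $\Pc$ and the support map}
\label{section_support}

\begin{definition}
The subposet $\Pc$ of $\Pi^{\bullet}_{n}$ consists of the pointed
partitions whose ordinary blocks can be listed as $C_{1},\ldots,C_{r}$
so that $|C_{1}|+\cdots+|C_{i}|\in T$ for $1\leq i\leq r$.
\end{definition}

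This restates the definition in~\cite{EJ}, since merging adjacent parts
of $\cv$ amounts to deleting elements of $T$.

The {\em support} $s(\pi)$ of a pointed partition is the union of its
ordinary blocks. In the other direction, a chain
$F=\{A_{1}\subset\cdots\subset A_{r}\}$ of non-empty sets gives the
pointed partition
$$ \phi(F)=A_{1}\,|\,A_{2}-A_{1}\,|\cdots|\,A_{r}-A_{r-1}\,|\,
   \underline{[n]-A_{r}}. $$
Deleting a member of $F$ merges two blocks, so $\phi$ is
order-reversing. We state the next lemma in a form that also serves in
Section~\ref{section_knapsack}.

\begin{lemma}
\label{lemma_support}
Let $P$ be a subposet of $\Pi^{\bullet}_{n}-\{\ho\}$. Let $R$ be a poset
of non-empty subsets of $[n]$ in which $A\leq A'$ implies
$A\subseteq A'$. If $s$ is an order-reversing map from $P$ to $R$, and
$\phi$ maps $\sd(R)$ into $P$, then $s:P\to R$ is a homotopy
equivalence.
\end{lemma}
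\begin{proof}
Let $x$ be a non-empty chain in $P$. Every set in the chain $s(x)$ is a
union of ordinary blocks of $\min x$, and hence so is every difference
of two such sets. That is,
$$ \min x\leq\phi(s(x)). $$
Both sides are order-reversing in $x$. By (a) and (b), the composite
$\sd(P)\to\sd(R)\to P$ on the right is a homotopy equivalence. So is
$s\circ\phi=\max:\sd(R)\to R$. Thus $\phi$ has a homotopy inverse on
each side and is a homotopy equivalence. Since $s\circ\phi=\max$, the
same holds for $s$.
\end{proof}

Let $R_{T}=\{A\subseteq[n]:|A|\in T\}$, ordered by inclusion. The
hypotheses of the lemma for $P=\Pc-\{\ho\}$ and $R=R_{T}$ are immediate
from the definitions, and $s$ commutes with relabeling. This gives:

\begin{corollary}
\label{corollary_support}
The support map $\Pc-\{\ho\}\to R_{T}$ is a homotopy equivalence and
induces isomorphisms of $\SSSS_{n}$-modules in homology.
\end{corollary}

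Two cases of the main theorem are now settled. If $k=1$, the order
complex is the sphere of dimension $-1$, we have $\beta(\cv)=1$, and
both the homology and the Specht module are the trivial module. If
$k\geq2$ and $c_{k}=0$, then $R_{T}$ has the maximum $[n]$, so it is
contractible, in agreement with $\beta(\cv)=0$. In the proofs of the
next two sections we therefore assume $k\geq2$ and $c_{k}>0$.

\section{The homotopy type of $\Pc$}
\label{section_homotopy}

For a flag $F$ let $\rho(F)=F\cap R_{T}$. Let $Y$ be the subcomplex of
$Q_{n}$ formed by the faces $Q(F)$ with $\rho(F)\neq\emptyset$.
Equivalently, $Y$ is the union of the facets $Q(\{A\})$ with $|A|\in T$.
The flags with $\rho(F)\neq\emptyset$ form a poset $\mathcal{Y}$ under
inclusion, whose order complex is the barycentric subdivision of $Y$.

\begin{lemma}
\label{lemma_missing}
The map $\rho:\mathcal{Y}\to\sd(R_{T})$ is a homotopy equivalence.
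The faces of $Q_{n}$ not in $Y$ have dimension at least $k-1$, and those
of dimension $k-1$ are the faces $Q(\alpha|_{T^{c}})$ for
$\alpha\in\SSSS_{n}$.
\end{lemma}
\begin{proof}
The map $\rho$ is an order-preserving retraction onto the subposet
$\sd(R_{T})$, and $\rho(F)\subseteq F$. So (a) gives the first claim.
A face $Q(F)$ is not in $Y$ precisely when the type of $F$ is contained
in $T^{c}$. Then $\dim Q(F)\geq n-1-|T^{c}|=k-1$, with equality
precisely when the type is $T^{c}$.
\end{proof}

\begin{theorem}[Ehrenborg--Jung]
\label{theorem_wedge}
For every composition $\cv$ with $k$ parts, the complex
$\Delta(\Pc-\{\ho\})$ is homotopy equivalent to a wedge of $\beta(\cv)$
spheres of dimension $k-2$.
\end{theorem}
\begin{proof}
By Corollary~\ref{corollary_support} we may consider $\Delta(R_{T})$
instead. It has dimension $k-2$, and it is $(k-3)$-connected by
Lemmas~\ref{lemma_skeleton} and~\ref{lemma_missing}. By (c) it is
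homotopy equivalent to a wedge of $(k-2)$-spheres. The reduced Euler
characteristic gives their number as
$\sum_{U\subseteq T}(-1)^{|T|-|U|}f_{U}$, where $f_{U}$ counts the flags
of type $U$. Since $f_{U}$ also counts the permutations with descent
set contained in $U$, the sum is $\beta(\cv)$ by inclusion--exclusion.
\end{proof}

\begin{example}
Let $\cv=(1,2,1)$, so $T=\{1,3\}$. The polytope $Q_{4}$ is the truncated
octahedron, and $Y$ is the union of its eight hexagons. This is a sphere
with six square holes, homotopy equivalent to a wedge of
$5=\beta(1,2,1)$ circles. We show next that the rims of the holes are
the polytabloids.
\end{example}

\section{Polytabloids as boundaries of faces}
\label{section_group}

Orient each face of $\Delta(R_{T})$ by increasing cardinality.
Relabeling respects these orientations, so the top chain group is the
$\SSSS_{n}$-module $M^{B}$, and $\HH_{k-2}(\Delta(R_{T}))$ is its
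submodule of cycles.

\begin{lemma}
\label{lemma_polytabloid}
The isomorphism $\HH_{k-2}(Y)\to\HH_{k-2}(\Delta(R_{T}))$ induced by
$\rho$ sends the boundary of the face $Q(\alpha|_{T^{c}})$ to
$\pm e_{\alpha}$.
\end{lemma}
\begin{proof}
Put $F=\alpha|_{T^{c}}$, and let $\Sigma_{\alpha}$ be the subcomplex of
$\Delta(R_{T})$ consisting of the chains $G$ such that $F\cup G$ is a
flag. The boundary of $Q(F)$ consists of the faces $Q(F\cup G)$ for
non-empty $G\in\Sigma_{\alpha}$, and $\rho(F\cup G)=G$. So $\rho$ maps
this $(k-2)$-sphere homeomorphically onto $\Sigma_{\alpha}$. It remains
to see that $e_{\alpha}$ generates
$\HH_{k-2}(\Sigma_{\alpha})\cong\mathbb{Z}$.

The maximal flags containing $F$ come from the tableaux with the same
column sets as $\alpha$. Hence the facets of $\Sigma_{\alpha}$ are the
tabloids $(\alpha\gamma)|_{T}$ for $\gamma\in\Gamma$, each occurring
once. For $i\in T$ the transposition $\tau=(i,i+1)$ lies in $\Gamma$,
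and the terms of $e_{\alpha}$ indexed by $\gamma$ and $\gamma\tau$
cancel when the set of cardinality $i$ is deleted. Thus $e_{\alpha}$ is
a cycle on $\Sigma_{\alpha}$. Its coefficients are $\pm1$, so it is a
generator.
\end{proof}

\begin{theorem}[Ehrenborg--Jung]
\label{theorem_Specht}
If $c_{k}>0$, then $\HH_{k-2}(\Delta(\Pc-\{\ho\}))$ and the Specht
module $S^{B}$ are isomorphic as $\mathbb{Z}\SSSS_{n}$-modules.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lemma_skeleton}, \ref{lemma_missing}
and~\ref{lemma_polytabloid}, the subgroup $\HH_{k-2}(\Delta(R_{T}))$ of
$M^{B}$ is generated by the polytabloids. So it equals $S^{B}$.
Now apply Corollary~\ref{corollary_support}.
\end{proof}

This completes the proof of the main theorem. We did not need a basis,
but the one in~\cite[Theorem~6.6]{EJ} follows by the usual leading term
argument.

\begin{corollary}
The polytabloids $e_{\alpha}$, where $\alpha$ has descent set $T$, form
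a basis of $\HH_{k-2}(\Delta(R_{T}))$.
\end{corollary}
\begin{proof}
Write each tabloid as a permutation with increasing rows, and order
these permutations lexicographically. If $\alpha$ has descent set $T$,
it increases along rows and decreases along columns. So $\alpha\gamma$
precedes $\alpha$ for $1\neq\gamma\in\Gamma$, and still does after its
rows are sorted. Thus $e_{\alpha}$ is $\alpha|_{T}$ plus a combination
of earlier tabloids, and these $\beta(\cv)$ cycles are a basis of a
direct summand of the group $M^{B}$. The homology contains this summand
and has the same rank, so the two coincide.
\end{proof}

\section{Filters generated by knapsack partitions}
\label{section_knapsack}

A multiset $\lambda=\{\lambda_{1},\ldots,\lambda_{k}\}$ of $k\geq1$
positive integers is a {\em knapsack partition} if different
submultisets have different sums. Let $m\geq0$ and
$n=\lambda_{1}+\cdots+\lambda_{k}+m$. The filter $\Pl$ of
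$\Pi^{\bullet}_{n}$ is generated by the pointed partitions whose
ordinary blocks have the sizes $\lambda_{1},\ldots,\lambda_{k}$. So
$\pi$ belongs to it if and only if the sizes of its ordinary blocks are
the sums of disjoint groups of parts of $\lambda$. Let
$V(\lambda,\underline{m})$ be the set of compositions
$(d_{1},\ldots,d_{r},m)$ obtained by dividing all the parts of $\lambda$
into a list of non-empty groups, none containing two equal parts, and
summing each group.

Let $R_{\lambda}$ consist of the non-empty sets $A\subseteq[n]$ such
that $|A|$ is the sum of a submultiset of $\lambda$. This submultiset is
unique, and we call it $\nu(A)$. Put $A\leq A'$ if $A\subseteq A'$ and
$\nu(A)\subseteq\nu(A')$.

\begin{lemma}
\label{lemma_knapsack_support}
The support map $\Pl-\{\ho\}\to R_{\lambda}$ is a homotopy equivalence
and induces isomorphisms of $\SSSS_{n}$-modules in homology.
\end{lemma}
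\begin{proof}
If $A$ is a union of ordinary blocks of $\pi\in\Pl$, then by uniqueness
$\nu(A)$ is obtained by combining the groups of parts belonging to these
blocks. Hence $s$ is an order-reversing map to $R_{\lambda}$. For a
chain $A_{1}<\cdots<A_{r}$, the groups
$\nu(A_{1}),\nu(A_{2})-\nu(A_{1}),\ldots,\nu(A_{r})-\nu(A_{r-1})$ show
that its image under $\phi$ lies in the filter. So
Lemma~\ref{lemma_support} applies.
\end{proof}

If $m=0$, then $R_{\lambda}$ has the maximum $[n]$ and is contractible.
From now on we assume $m>0$.

\begin{lemma}
\label{lemma_knapsack_connected}
The poset $R_{\lambda}$ is $(k-2)$-connected.
\end{lemma}
\begin{proof}
For $I\subseteq[k]$ let $\lambda_{I}=\sum_{i\in I}\lambda_{i}$. Let
$\widehat{R}$ be the poset of pairs $(A,I)$ with $A\subseteq[n]$,
$\emptyset\neq I\subseteq[k]$ and $|A|=\lambda_{I}$, ordered by inclusion
in both coordinates. (This is a weighted Segre product in the sense of
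Bj\"orner and Welker~\cite{BW}.) Forgetting $I$ is an order-preserving
map to $R_{\lambda}$. It has an order-preserving section: choose the
index set of $\nu(A)$ that uses the smallest indices among equal parts.
So $R_{\lambda}$ is a retract of $\widehat{R}$, and it suffices to treat
$\widehat{R}$.

The faces of $Q_{n}\times Q_{k}$ correspond to pairs $(F,G)$, where $F$
is a flag of $[n]$ and $G$ is a flag of $[k]$. Define
$$ \rho(F,G)=\{(A,I)\in\widehat{R} \: : \: A\in F,\ I\in G\cup\{[k]\}\}. $$
This is a chain, because $|A|$ and $\lambda_{I}$ increase strictly along
the two chains. The faces with $\rho(F,G)\neq\emptyset$ form a
subcomplex $Y$. For $x\in\sd(\widehat{R})$, let $\iota(x)$ be the pair
of flags formed by the first coordinates of $x$ and by its second
coordinates other than $[k]$. Both maps preserve inclusion,
$\rho(\iota(x))=x$, and $\iota(\rho(F,G))\subseteq(F,G)$ in each
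coordinate. By (a), $Y$ is homotopy equivalent to $\widehat{R}$.

If the face $(F,G)$ is not in $Y$, then the numbers $|A|$ for $A\in F$
and $\lambda_{I}$ for $I\in G\cup\{[k]\}$ are distinct elements of
$[n-1]$. Hence $|F|+|G|+1\leq n-1$, and the face has dimension
$(n-1-|F|)+(k-1-|G|)\geq k$. Lemma~\ref{lemma_skeleton} finishes the
proof.
\end{proof}

\begin{theorem}[Ehrenborg--Jung]
\label{theorem_knapsack}
The complex $\Delta(\Pl-\{\ho\})$ is homotopy equivalent to a wedge of
$\sum_{\dv\in V(\lambda,\underline{m})}\beta(\dv)$ spheres of dimension
$k-1$. As $\mathbb{Q}\SSSS_{n}$-modules,
$$ \HH_{k-1}\bigl(\Delta(\Pl-\{\ho\});\mathbb{Q}\bigr)\cong
   \bigoplus_{\dv\in V(\lambda,\underline{m})}S^{B(\dv)}\otimes\mathbb{Q}. $$
\end{theorem}
\begin{proof}
The complex $\Delta(R_{\lambda})$ has dimension $k-1$. So the two lemmas
and (c) give a wedge of $(k-1)$-spheres. Since $S^{B(\dv)}$ has rank
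$\beta(\dv)$ by Theorems~\ref{theorem_wedge} and~\ref{theorem_Specht},
it remains to find the character $\chi$ of the top homology. As
in~\cite{Stanley_groups}, we use the Hopf trace formula: the alternating
sum of the characters of the homology groups equals that of the chain
groups.

For $U\subseteq[n-1]$, let $\eta_{U}$ be the permutation character on
the flags of type~$U$, and let $\chi_{U}$ be the character of the Specht
module of the composition with partial sums $U$. The trace formula for
$R_{U}$, together with Sections~\ref{section_homotopy}
and~\ref{section_group}, gives
$\chi_{U}=\sum_{D\subseteq U}(-1)^{|U|-|D|}\eta_{D}$. Equivalently,
$\eta_{U}=\sum_{D\subseteq U}\chi_{D}$.

Let $K$ be the set of chains, the empty one included, of non-empty
submultisets of $\lambda$. Identify each chain with its set of sums, a
subset of $[n-1]$. The faces of $\Delta(R_{\lambda})$ are the flags
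whose type is in $K$. Therefore
$$ \chi=\sum_{U\in K}(-1)^{k-|U|}\eta_{U}
       =\sum_{D\in K}(-1)^{k}a_{D}\,\chi_{D},
   \qquad\text{where}\quad
   a_{D}=\sum_{U\in K,\ U\supseteq D}(-1)^{|U|}. $$
If $\lambda$ itself is not in the chain $D$, then adding or removing it
from $U$ shows that $a_{D}=0$. Otherwise write $D$ as
$\nu_{1}\subset\cdots\subset\nu_{r}=\lambda$, and put
$\nu_{0}=\emptyset$. Philip Hall's formula
$\mu(x,y)=\sum(-1)^{\ell}$, summed over the chains
$x=x_{0}<\cdots<x_{\ell}=y$ \cite[Proposition~3.8.5]{Stanley_EC}, gives
$a_{D}=\prod_{i=1}^{r}\mu(\nu_{i-1},\nu_{i})$. Here $\mu$ is the M\"obius
function of the poset of submultisets of $\lambda$, a product of chains.
So the $i$th factor is zero if $\nu_{i}-\nu_{i-1}$ has a repeated part,
and is $(-1)^{j}$ if it consists of $j$ distinct parts. Thus
$(-1)^{k}a_{D}$ is $1$ when $D$ is the set of partial sums of a
composition in $V(\lambda,\underline{m})$, and $0$ otherwise.
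\end{proof}

\section{Concluding remarks}

Theorem~\ref{theorem_Specht} holds over the integers. The isomorphism in
Theorem~\ref{theorem_knapsack} extends to every field of characteristic
zero, but it is false over the integers. Take $\lambda=\{2,1\}$ and
$m=1$. Then $\Delta(R_{\lambda})$ is the graph that joins each $3$-subset
of $[4]$ to its subsets of size one and two. Modulo $2$, an
$\SSSS_{4}$-invariant cycle is a union of orbits of edges in which all
degrees are even. There are two orbits. The singletons have degree
three, which excludes the orbit meeting them. The $3$-subsets have
degree three in the other orbit, which excludes it too. So the homology
modulo $2$ has no non-zero invariant. However, $(3,1)$ belongs to
$V(\lambda,\underline{m})$, and $S^{B(3,1)}$ is the module of vectors in
$\mathbb{Z}^{4}$ with sum zero. Its reduction modulo $2$ contains the
invariant $(1,1,1,1)$.

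In particular, the map $\Psi$ in~\cite[Section~10]{EJ}, which sorts each
row before cutting it, does not commute with relabeling. The statement
in characteristic zero is unaffected, as the proof above shows. Can one
describe the integral module for every knapsack partition by generators
and relations read off from the missing faces of $Q_{n}\times Q_{k}$?

Miller's results~\cite{Miller} include the Shephard groups, where the
Coxeter complex is replaced with a complex that need not be a sphere.
Is there a contractible cell complex that plays the role of the
permutahedron for these groups?

\end{document}
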